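\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DCR}{\mathrm{DC}_{\mathbb{R}}}
\newcommand{\CCR}{\mathrm{CC}_{\mathbb{R}}}
\newcommand{\wDC}{\mathrm{wDC}_{\mathbb{R}}}
\newcommand{\uh}{\mathbin{\upharpoonright}}

\begin{document}
\title{Cone determinacy and choice for sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
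Working in $\ZF$, suppose that the cone filter is an ultrafilter for some locally countable reducibility between Turing reducibility and relative constructibility. We show that $\CCR$ holds, that wellordered unions of null (meager) sets are null (meager), and that dependent choice holds for a class of relations whose sections need not be measurable.
\end{abstract}
\maketitle

\section{Introduction}

Besides Turing reducibility $\leq_T$, reals can be compared by arithmetic reducibility, by hyperarithmetic reducibility, or by relative constructibility, where $x\leq_L y$ means $x\in L[y]$. Each such preorder $\preceq$ divides the reals into degrees. A set or a function is \emph{invariant} if it depends only on the degree. The \emph{cone} above $x$ is $\{y\mid x\preceq y\}$, and a set is \emph{cofinal} if it meets every cone.

\begin{definition}
A \emph{reducibility} is a preorder $\preceq$ on the reals such that
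\begin{itemize}
\item $x\leq_T y$ implies $x\preceq y$, and $x\preceq y$ implies $x\leq_L y$;
\item $x\preceq z$ and $y\preceq z$ imply $x\oplus y\preceq z$;
\item every real has only countably many $\preceq$-predecessors.
\end{itemize}
It is \emph{determined} if every invariant set includes a cone or is disjoint from one. Turing determinacy, $\TD$, states that $\leq_T$ is determined. Cone determinacy, $\CD$, states that some reducibility is determined.
\end{definition}

Thus $\CD$ follows from $\TD$, and also from the analogues of $\TD$ for the arithmetic degrees and for the hyperdegrees. All of these follow from the axiom of determinacy, $\AD$.

\begin{theorem}[Martin \cite{Martin}]
$\ZF+\AD$ proves $\TD$.
\end{theorem}

For a binary relation $R$ on the reals, the \emph{section} at $x$ is $R_x=\{y\mid R(x,y)\}$. An \emph{$R$-chain} is a sequence $\langle x_n\mid n\in\omega\rangle$ with $R(x_n,x_{n+1})$ for all $n$.

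\begin{definition}
\begin{itemize}
\item $\CCR$: every countable family of nonempty sets of reals has a choice function.
\item $\DCR$: every relation with nonempty sections has a chain.
\item $\wDC$: every relation whose sections have positive inner measure has a chain.
\end{itemize}
\end{definition}

Mycielski \cite{Myc} derived $\CCR$ from $\AD$. Peng and Yu showed that $\TD$ is enough.

\begin{theorem}[Peng and Yu \cite{PY}]\label{thm:PY}
$\ZF+\TD$ proves $\CCR$.
\end{theorem}

The strongest later result in this direction that we know of is the following. Its authors note that it also holds for category.

\begin{theorem}[Peng, Wu and Yu \cite{PWY}]\label{thm:PWY}
$\ZF+\TD$ proves $\wDC$.
\end{theorem}

The natural goal is $\DCR$ itself. Whether even $\AD$ implies it is an old problem of Solovay (see \cite{PWY}).

\begin{question}\label{q:dc}
Does $\ZF+\TD$ prove $\DCR$?
\end{question}

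We do not settle Question \ref{q:dc}. We improve Theorems \ref{thm:PY} and \ref{thm:PWY} in both hypothesis and conclusion. The hypothesis is relaxed to $\CD$, so that, for example, determinacy for the hyperdegrees implies $\CCR$. The conclusion gains a choice principle for wellordered families of any length, and a form of dependent choice that applies to sections of inner measure zero. These two appear to be new even under $\TD$. Under $\AD$, wellordered unions of null sets are null by a classical use of Fubini's theorem. That argument is not available here, because $\TD$ is not known to imply that all sets are measurable \cite{HHS,PWY}.

Section \ref{sec:outer} shows that inner measure cannot simply be replaced by outer measure in these results. For wellordered choice, doing so is equivalent to proving that all sets are measurable.

\bigskip

Forcing, sharps and basic descriptive set theory are used freely; see \cite{Jech,Kan,Kec}.

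\section{The main theorem}

From now on we work in $\ZF+\CD$. The reals are $\R=2^\omega$, with the usual measure $\mu$. The word \emph{small} may be read either as ``null'' throughout or as ``meager'' throughout. A set is \emph{positive} if it is not small; it need not be measurable or have the Baire property.

\begin{theorem}\label{main}
$\ZF+\CD$ proves the following.
\begin{enumerate}
\item $\CCR$.
\item The union of a wellorderable family of small sets is small. Hence a wellorderable family of sets, each including a positive Borel set, has a choice function.
\item Let $\Y$ be a wellorderable family of sets of reals and $R$ a binary relation on $\R$. Suppose that every section of $R$ includes a positive set of the form $Y\cap C$ with $Y\in\Y$ and $C$ Borel. Then there is an $R$-chain, starting at any given real.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:PWY} is the case $\Y=\{\R\}$ of (3). One may also take $\Y$ to consist of all sets of reals that are ordinal definable from a fixed parameter.

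The plan is to pass to the constructibility degrees, to prove that sharps exist, and then to use the sharp as a jump operator. The first lemma is \cite[Lemmas 2.7 and 2.8]{PY}, adapted to an arbitrary reducibility.

\begin{lemma}\label{lem:PY}
Let $\preceq$ be a determined reducibility.
\begin{enumerate}
\item Every invariant function $F:\R\to\mathrm{Ord}$ is nondecreasing on a cone.
\item Let $f:\R\to\R$ be invariant. Let $\Phi:\R\to\R$ send equivalent reals to equivalent reals, with $x\preceq\Phi(x)$ for all $x$. Then $f(\Phi(x))=f(x)$ on a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every cone has an element at which $F$ takes its least value on that cone. So the invariant set $\{x\mid \forall y\succeq x\ F(x)\leq F(y)\}$ is cofinal, and includes a cone.

(2) Otherwise $f(\Phi(x))\neq f(x)$ on a cone. Let $l(x)$ be the first place where these two reals differ. On a smaller cone, $l$ is nondecreasing and the bit $f(x)(l(x))$ has a constant value $i$. For $x$ in this cone,
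\[f(\Phi(x))(l(x))\neq i=f(\Phi(x))(l(\Phi(x))),\]
so $l(x)<l(\Phi(x))$. Hence $l(\bigoplus_k\Phi^k(x))\geq n$ for every $n$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:L}
There is no $\omega_1$-sequence of distinct reals, and $\leq_L$ is a determined reducibility.
\end{lemma}

\begin{proof}
Fix a determined reducibility $\preceq$. Suppose the reals $r_\alpha$, $\alpha<\omega_1$, are distinct. Let $f(x)$ be the first $r_\alpha$ with $r_\alpha\not\preceq x$, and put $\Phi(x)=x\oplus f(x)$. Then $f(x)\preceq\Phi(x)$ and $f(\Phi(x))\not\preceq\Phi(x)$ for all $x$, contrary to Lemma \ref{lem:PY}(2).

So each of the wellorderable sets $\R\cap L[x]$ is countable, and $\leq_L$ is a reducibility. A $\leq_L$-invariant set is $\preceq$-invariant. If it includes the $\preceq$-cone above $b$, then it includes the $\leq_L$-cone above $b$, since $x\equiv_L x\oplus b$ whenever $b\leq_L x$. The same applies to its complement.
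\end{proof}

In the rest of the paper $\leq$ between reals means $\leq_L$, and cones and invariance refer to it.

If $\kappa<\omega_1$ is infinite, then $\mathcal{P}(\kappa)\cap L[x]$ is countable, since it injects into $\R\cap L[y]$ for any $y\geq x$ that codes $\kappa$. Thus $\omega_1$ is a limit cardinal in $L[x]$, and $\mathrm{Col}(\omega,\kappa)$ has generic filters over $L[x]$. Let $\Sigma(x)$ be the set of infinite successor cardinals of $L[x]$ below $\omega_1$, and let $\theta(x)=\omega_1^{L[x]}$ be its least element. Collapsing the predecessor of $\nu$ and coding the generic by a real gives:
\begin{equation}\label{eq:collapse}
\text{if $\nu\in\Sigma(x)$, then $\Sigma(y)=\{\xi\in\Sigma(x)\mid\xi\geq\nu\}$ for some $y\geq x$.}
\end{equation}

The familiar route to sharps goes through the countable completeness of the cone filter, which rests on $\CCR$. We do not have $\CCR$ yet, and use a parity argument in its place.

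\begin{proposition}\label{prop:sharp}
Every real has a sharp.
\end{proposition}

\begin{proof}
Suppose that $z^\sharp$ does not exist. The existence of a sharp is upward absolute from inner models, so no $x\geq z$ has a sharp in any inner model. Always $\aleph_\omega^{L[x]}\leq\omega_1$. If equality holds for some $x$, increase $z$ so that it holds for all $x\geq z$. Put
\[W=\{A\subseteq\omega_1\mid \theta(y)\in A\text{ for a cone of }y\}.\]
This is a nonprincipal ultrafilter on $\omega_1$.

We first show that $\Sigma(x)\in W$ for every $x\geq z$. If $\aleph_\omega^{L[x]}=\omega_1$, then $\theta(y)\in\Sigma(x)$ for all $y\geq x$. Otherwise, take any $y_0\geq x$ and let $\kappa=\aleph_\omega^{L[y_0]}$. By the choice of $z$, $\kappa<\omega_1$. Jensen's covering theorem, relativized to $x$, says in $\ZFC$ that if $x^\sharp$ does not exist, then $L[x]$ computes successors of singular cardinals correctly \cite[Chapter 18]{Jech}. Applied inside $L[y_0]$, it gives $(\kappa^+)^{L[y_0]}\in\Sigma(x)$. By \eqref{eq:collapse}, this ordinal is $\theta(y)$ for some $y\geq y_0$. So $\theta(y)\in\Sigma(x)$ for cofinally many $y$, as required.

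Next we show that $W$ is countably complete. If not, there is $\pi:\omega_1\to\omega$ such that the ultrafilter $U=\{a\subseteq\omega\mid\pi^{-1}[a]\in W\}$ is nonprincipal. By Lemma \ref{lem:PY}(1), $\pi\circ\theta$ is nondecreasing on the cone above some $b\geq z$. Fix $y\geq b$. Two uses of \eqref{eq:collapse} show that $\pi$ is nondecreasing on $\Sigma(y)$. The set $\pi[\Sigma(y)]$ belongs to $U$, so it is infinite. List it as $n_0<n_1<\cdots$ and define
\[E(y)=\{n_0,n_2,n_4,\dots\}.\]
Apply \eqref{eq:collapse} to the least $\nu\in\Sigma(y)$ with $\pi(\nu)=n_1$. We obtain $y^+\geq y$ with $\pi[\Sigma(y^+)]=\{n_1,n_2,\dots\}$, and hence $E(y^+)=\{n_1,n_3,\dots\}$. Exactly one of $E(y)$ and $E(y^+)$ belongs to $U$. So the invariant set $\{y\geq b\mid E(y)\in U\}$ and its complement are both cofinal, a contradiction.

Let $M$ be the class of sets constructible relative to the predicates $z$ and $W$. It is a model of $\ZFC$ in which $W\cap M$ is a countably complete nonprincipal ultrafilter. So $M$ has a measurable cardinal, and $z^\sharp$ exists in $M$. This contradicts the choice of $z$.
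\end{proof}

We use the following standard facts about sharps.
\begin{itemize}
\item $x\leq x^\sharp$, and $x\leq y$ implies $x^\sharp\leq y^\sharp$.
\item The sets of reals in $L[x]$ form a countable family in $L[x^\sharp]$.
\item If the real $g$ is set generic over $L[x]$, then $(x\oplus g)^\sharp\leq x^\sharp\oplus g$.
\end{itemize}

\begin{lemma}\label{lem:inv}
Let $z^\sharp\leq w$.
\begin{enumerate}
\item There are mutually generic Cohen reals $g_0,g_1$ over $L[z]$ with $(z\oplus g_0)^\sharp\equiv_L(z\oplus g_1)^\sharp\equiv_L w$.
\item There is a Sacks real $g$ over $L[z]$ with $w\leq(z\oplus g)^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in $L[z^\sharp]$. List the dense subsets of $2^{<\omega}\times2^{<\omega}$ in $L[z]$ as $D_n$, $n\in\omega$. Starting from the empty pair, choose for $u\in2^{<\omega}$ and $j<2$ a pair $(p^0_{uj},p^1_{uj})\in D_{|u|}$ extending $(p^0_u{}^\frown j,\,p^1_u{}^\frown j)$.

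Now put $g_i=\bigcup_n p^i_{w\uh n}$. These reals are mutually generic and lie in $L[w]$, so $(z\oplus g_i)^\sharp\leq z^\sharp\oplus g_i\leq w$. Conversely, $w(n)=g_i(|p^i_{w\uh n}|)$ recovers $w$ recursively from $g_i$ and the scheme. So $w\leq z^\sharp\oplus g_i\leq(z\oplus g_i)^\sharp$.

(2) In $L[z^\sharp]$, list the dense subsets $D_n$ of Sacks forcing in $L[z]$. Choose perfect trees $T_u\in L[z]$ so that $T_{uj}\in D_{|u|}$ is a subtree of $T_u$ whose stem extends $\mathrm{stem}(T_u)^\frown j$. The trees $T_{w\uh n}$ generate a generic filter. Its real $g$ recovers $w$ as in (1).
\end{proof}

The next proof follows the idea of \cite{PY} of using two independent degrees with the same jump.

\begin{proposition}\label{prop:cc}
$\CCR$ holds.
\end{proposition}

\begin{proof}
Suppose the nonempty sets $A_n$, $n\in\omega$, have no choice function. As $L[x]$ has a definable wellorder, it misses some $A_n$; let $n(x)$ be the least such $n$. The function $n$ is unbounded on every cone. So
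\[N(x)=\{n(y)\mid y\geq x\}\]
is infinite, and $x\leq y$ implies $N(y)\subseteq N(x)$.

Put $\Phi(x)=(x\oplus N(x))^\sharp$. By Lemma \ref{lem:PY}(2), $N(\Phi(x))=N(x)$ on a cone. For $x$ in this cone we have $N(x^\sharp)=N(x)$, because $x\leq x^\sharp\leq\Phi(x)$. Also $y=\Phi(x)$ satisfies $N(y)=N(x)\in L[y]$. Such $y$ are cofinal, so there is a real $z$ with
\[N(x^\sharp)=N(x)\in L[x]\qquad\text{for all }x\geq z.\]

Let $w\geq z^\sharp$, and take $g_0,g_1$ from Lemma \ref{lem:inv}(1). Then $N(w)=N(z\oplus g_i)\in L[z,g_i]$ for both $i$. By mutual genericity, $N(w)\in L[z]$.

Since $\R\cap L[z]$ is countable, there is $a\subseteq\omega$ such that every infinite subset of $\omega$ in $L[z]$ meets both $a$ and $\omega\setminus a$. This applies to $N(w)$ for every $w\geq z^\sharp$. So $\{x\mid n(x)\in a\}$ and its complement are both cofinal, a contradiction.
\end{proof}

With $\CCR$ in hand, the basic theory of measure and category is available. In particular, every Borel set has a code, and countable unions of small sets are small. Smallness and inclusion of coded Borel sets are absolute between inner models. For each real $x$ let
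\[Z_x=\bigcup\{B\mid B\text{ is a small Borel set coded in }L[x]\}.\]
This is a small set, because $L[x]$ has only countably many codes.

A \emph{slalom} is a function $\sigma$ on $\omega$ with $\sigma(n)\subseteq\omega$ and $|\sigma(n)|\leq2^n$. We identify slaloms with reals. Say that $\sigma$ \emph{captures} $f\in\omega^\omega$ if $f(n)\in\sigma(n)$ for all but finitely many $n$. The next lemma is due to Bartoszy\'nski \cite{Bar} and to Raisonnier and Stern \cite{RS}. We include the proof to display the uniformity that is needed.

\begin{lemma}\label{lem:slalom}
Each slalom $\sigma$ can be assigned a small Borel set $Z(\sigma)$, coded in $L[\sigma]$, with the following property. For every small Borel set $B$ coded in $L[x]$ there is $f\in\omega^\omega\cap L[x]$ such that $B\subseteq Z(\sigma)$ whenever $\sigma$ captures $f$.
\end{lemma}

\begin{proof}
\emph{Measure.} Fix a recursive list $O_j$, $j\in\omega$, of the clopen sets. The set
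\[Z(\sigma)=\limsup_n\ \bigcup\{O_j\mid j\in\sigma(n),\ \mu(O_j)\leq4^{-n}\}\]
is null. Given $B$, choose $f$ in $L[x]$ with $\mu(O_{f(n)})\leq4^{-n}$ and $B\subseteq\limsup_nO_{f(n)}$.

\emph{Category.} A \emph{pattern} is a function from a nonempty finite interval of $\omega$ to $2$. An \emph{$n$-block} is a set of $2^n$ patterns with pairwise disjoint domains, all contained in $[n,\infty)$. From at most $2^n$ many $n$-blocks one can effectively select one pattern each, with pairwise disjoint domains. Indeed, select the pattern whose domain ends first, set its block aside, delete from each other block the at most one pattern that overlaps it, and repeat.

Do this for the $n$-blocks coded in $\sigma(n)$, and let $G_n$ be the set of reals extending all the selected patterns. It is a nonempty clopen set that depends only on coordinates $\geq n$. So $Z(\sigma)=\R\setminus\limsup_nG_n$ is meager.

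Given $B$, work in $L[x]$. Cover $B$ by an increasing sequence of closed nowhere dense sets $F_n$. Let $f(n)$ code an $n$-block none of whose patterns has an extension in $F_n$. If $\sigma$ captures $f$, then $G_n\cap F_n=\emptyset$ for almost all $n$, so $B\subseteq Z(\sigma)$.
\end{proof}

The following lemma takes over the role played in \cite{PWY} by the reals that are low for Schnorr randomness.

\begin{lemma}\label{lem:low}
For all reals $z$ and $w$ there is $x\geq z$ such that
\begin{enumerate}
\item $w\leq x^\sharp$;
\item $Z_x=Z_z$;
\item every positive Borel set coded in $L[x]$ includes a positive Borel set coded in $L[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:inv}(2) to $z$ and $w\oplus z^\sharp$, and put $x=z\oplus g$. Then (1) holds. By the Sacks property \cite{BJ}, for each $f\in\omega^\omega\cap L[x]$ there is a slalom $\sigma\in L[z]$ with $f(n)\in\sigma(n)$ for all $n$. So by Lemma \ref{lem:slalom}, each small Borel set coded in $L[x]$ is included in one coded in $L[z]$. This gives (2). It also gives (3) for category, since a nonmeager Borel set is comeager in a basic open set.

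For measure, it suffices to cover a given open set $G$, coded in $L[x]$ and of measure less than $1$, by such a set coded in $L[z]$. Take a rational $\varepsilon>0$ with $\mu(G)+2\varepsilon<1$. In $L[x]$, write $G=O\cup\bigcup_nO_{f(n)}$ with $O$ clopen and $\mu(O_{f(n)})\leq\varepsilon4^{-n}$. With $\sigma$ as above, the set
\[O\cup\bigcup\{O_j\mid \exists n\,(j\in\sigma(n)\text{ and }\mu(O_j)\leq\varepsilon4^{-n})\}\]
includes $G$ and has measure at most $\mu(G)+2\varepsilon$.
\end{proof}

For part (2) of the theorem we need a sequence that runs downward. No sequence satisfies $x_{n+1}^\sharp\leq x_n$ for all $n$, as the ordinals $\theta(x_n)$ would decrease. But a real can cover the small sets of a sharp without constructing that sharp. We obtain the sequence from boundedness, in the spirit of Harrison's pseudo-wellorderings \cite{Har}.

\begin{lemma}\label{lem:desc}
For every real $b$ there are reals $x_n\geq b$, $n\in\omega$, such that $Z_{x_{n+1}^\sharp}\subseteq Z_{x_n}$ for all $n$.
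\end{lemma}

\begin{proof}
We use localization forcing $\PP$. A condition is a pair $(s,F)$, where $s$ is a finite initial segment of a slalom, $F\subseteq\omega^\omega$, and $|F|\leq2^{|s|}$. It is extended by $(s',F')$ if $s\subseteq s'$, $F\subseteq F'$, and $f(i)\in s'(i)$ for all $f\in F$ and $|s|\leq i<|s'|$. This forcing is $\sigma$-linked. A slalom $\tau$ determines the filter
\[G_\tau=\{(s,F)\mid s\subseteq\tau\text{ and }f(i)\in\tau(i)\text{ for all }f\in F,\ i\geq|s|\}.\]
Call $\tau$ generic over $L[d]$ if $G_\tau$ meets every maximal antichain of $\PP^{L[d]}$ in $L[d]$. Such $\tau$ exist, since these antichains are coded by reals of $L[d]$. By density, $\tau$ then captures every $f\in\omega^\omega\cap L[d]$.

Compatibility in $\PP$ is Borel, so being a maximal antichain is a $\Pi^1_1$ property of a countable set of conditions. Hence a slalom generic over $L[d]$ is generic over $L[d']$ for every $d'\leq d$. This is the usual absoluteness for Suslin ccc forcing \cite{JS}.

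Let $c=b^\sharp$, and let $B$ be the set of slaloms generic over $L[c]$. For $\tau,\sigma\in B$, write $\tau\lhd\sigma$ if $\sigma$ captures every $f\in\omega^\omega\cap L[c,\tau]$. The set $B$ is nonempty and Borel. The relation $\lhd$ is Borel too: $L[c]$ has only countably many nice names for elements of $\omega^\omega$, and the value of each is a Borel function of $\tau$.

Every sequence $\langle\tau_k\mid k\in\omega\rangle$ in $B$ has a $\lhd$-upper bound, namely any slalom generic over $L[c,\bigoplus_k\tau_k]$. We claim that there is an infinite $\lhd$-descending sequence. Suppose not, and let $e$ code $B$ and $\lhd$. By Shoenfield absoluteness, $L[e]$ satisfies that $\lhd$ is wellfounded and that every sequence in $B$ has an upper bound. Argue in $L[e]$. A wellfounded analytic relation has countable rank \cite[Theorem 31.1]{Kec}. Choose one element of $B$ of each rank. An upper bound for these elements has a rank greater than all ranks, which is absurd.

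So fix $\sigma_n\in B$ with $\sigma_{n+1}\lhd\sigma_n$, and put $x_n=b\oplus\sigma_n$. Since $\sigma_{n+1}$ is generic over $L[b]$, we have $x_{n+1}^\sharp\in L[c,\sigma_{n+1}]$. Thus $\sigma_n$ captures every function in $\omega^\omega\cap L[x_{n+1}^\sharp]$. By Lemma \ref{lem:slalom}, $Z_{x_{n+1}^\sharp}\subseteq Z(\sigma_n)\subseteq Z_{x_n}$.
\end{proof}

\begin{proposition}\label{prop:add}
If $\lambda$ is an ordinal and the sets $M_\alpha$, $\alpha<\lambda$, are small, then $\bigcup_{\alpha<\lambda}M_\alpha$ is small.
\end{proposition}

\begin{proof}
Suppose the union is positive. Since $Z_x$ is small, we may define
\[h(x)=\min\{\alpha\mid M_\alpha\not\subseteq Z_x\}.\]
The function $h$ is invariant, and $Z_x\subseteq Z_y$ implies $h(x)\leq h(y)$.

Given $z$, let $w\geq z$ code a small Borel set including $M_{h(z)}$. Then $h(w)>h(z)$. For $x$ as in Lemma \ref{lem:low},
\[h(x)=h(z)<h(w)\leq h(x^\sharp).\]
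So $h(x)<h(x^\sharp)$ holds cofinally, and hence on the cone above some $b$. The reals of Lemma \ref{lem:desc} now satisfy $h(x_{n+1})<h(x_{n+1}^\sharp)\leq h(x_n)$ for all $n$. This is an infinite descending sequence of ordinals.
\end{proof}

The last ingredient is a reflection principle. Its proof extends the method of \cite[Section 4]{PWY}. A \emph{hull} of $Y\subseteq\R$ is a Borel set $H$ such that $Y\setminus H$ is small and $Y\cap C$ is positive for every positive Borel $C\subseteq H$. Hulls exist by $\CCR$. For measure, take a $G_\delta$ superset of least measure. For category, remove from $\R$ the basic open sets in which $Y$ is meager.

\begin{proposition}\label{prop:refl}
Let $\Y$ be a countable family of sets of reals, and let $K$ be a relation with $K_r\neq\emptyset$ for all $r\in\bigcup\Y$. Every real $a$ belongs to a countable set $S\subseteq\R$, closed under $\oplus$ and downward under $\leq$, with the following property. If $Y\in\Y$, $C$ is a Borel set with a code in $S$, and $Y\cap C$ is positive, then there are $r\in Y\cap C\cap S$ and $c\in S$ with $K(r,c)$.
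\end{proposition}

\begin{proof}
Call $x$ \emph{good} if, whenever $Y\in\Y$, $C$ is coded in $L[x]$ and $Y\cap C$ is positive, there are $r,c\in L[x^\sharp]$ with $r\in Y\cap C$ and $K(r,c)$. Goodness is invariant. We show that it is cofinal.

By $\CCR$, for all sufficiently large $z$ every $Y\in\Y$ has a hull $H_Y$ coded in $L[z]$. Fix such a $z$. There are only countably many pairs $(Y,C')$ with $Y\in\Y$, $C'$ coded in $L[z]$, and $Y\cap C'$ positive. For each of them choose $r\in Y\cap C'$ and $c\in K_r$, and let $w$ be the join of all the chosen reals. Take $x\geq z$ from Lemma \ref{lem:low}.

Suppose $C$ is coded in $L[x]$ and $Y\cap C$ is positive. Then $H_Y\cap C$ is positive, so it includes a positive Borel set $C'$ coded in $L[z]$. As $H_Y$ is a hull, $Y\cap C'$ is positive. The reals chosen for $(Y,C')$ lie in $L[w]\subseteq L[x^\sharp]$, and they serve for $(Y,C)$. So $x$ is good.

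Choose $x_0\geq a$ such that every real above $x_0$ is good, and let $x_{n+1}=x_n^\sharp$. Then $S=\bigcup_n(\R\cap L[x_n])$ is as required. It is countable because it is included in $L[\bigoplus_nx_n]$.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{prop:cc}, and the first assertion of (2) is Proposition \ref{prop:add}. For the second, let each $A_\alpha$ include a positive Borel set. By the zero-one law, the set of reals having no finite modification in $A_\alpha$ is small. So one real $r$ has a finite modification in every $A_\alpha$. Choose the first such modification for each $\alpha$.

For (3), write $\Y=\{Y_\alpha\mid\alpha<\lambda\}$. For a real $r$, let $\alpha(r)$ be the least $\alpha$ such that $R_r$ includes a positive set $Y_\alpha\cap C$ with $C$ Borel. We first reduce to countably many $\alpha$.

Fix $\alpha$, and put $X_\beta=\{r\in Y_\alpha\mid\alpha(r)=\beta\}$ and $X_{<\beta}=\bigcup_{\gamma<\beta}X_\gamma$. If $C$ is Borel and $Y_\alpha\cap C$ is positive, then by (2) there is a least $\beta$ such that $X_\beta\cap C$ is positive. Let $I_\alpha$ be the set of ordinals $\beta$ arising in this way from some $C$. We define an injection of $I_\alpha$ into $\omega$, uniformly in $\alpha$.

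In the case of category, $C$ differs from an open set by a meager set. So each $\beta\in I_\alpha$ arises from a basic open set, and we send $\beta$ to the index of the first one. In the case of measure, if $\beta$ arises from $C$, then $X_{<\beta}\cap C$ is null by (2). Since $C$ is measurable,
\[\mu^*(X_{<\beta+1})\geq\mu^*(X_\beta\cap C)+\mu^*(X_{<\beta}\setminus C)>\mu^*(X_{<\beta}).\]
We send $\beta$ to the index of the first rational strictly between $\mu^*(X_{<\beta})$ and $\mu^*(X_{<\beta+1})$.

Let $r_0$ be the given real. Let $J$ be the least set that contains $\alpha(r_0)$ and includes $I_\alpha$ for each $\alpha\in J$. The injections show that $J$ is countable. Put $D=\{r\mid\alpha(r)\in J\}$. If $\alpha\in J$, $C$ is Borel and $Y_\alpha\cap C$ is positive, then $Y_\alpha\cap D\cap C$ is positive, since $I_\alpha\subseteq J$.

Let $K(r,c)$ say that $c$ codes a Borel set $C$ such that $Y_{\alpha(r)}\cap D\cap C$ is positive and included in $R_r$. Then $K_r\neq\emptyset$ for all $r\in D$. Fix $c_0\in K_{r_0}$, and apply Proposition \ref{prop:refl} to $\{Y_\alpha\cap D\mid\alpha\in J\}$, $K$ and $a=r_0\oplus c_0$. Fix an enumeration of $S\times S$.

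Suppose that $r_n\in D\cap S$, $c_n\in S$ and $K(r_n,c_n)$. By the property of $S$, there is a pair $(r_{n+1},c_{n+1})\in S\times S$ with $r_{n+1}\in D\cap R_{r_n}$ and $K(r_{n+1},c_{n+1})$. Take the first such pair. This recursion produces an $R$-chain.
\end{proof}

\section{Sets of positive outer measure}\label{sec:outer}

It is natural to ask whether the sets in Theorem \ref{main}(2) and the sections in Theorem \ref{main}(3) may be arbitrary non-null sets. The following theorem says exactly what this would require.

\begin{theorem}\label{thm:outer}
$\ZF+\CD$ proves the following.
\begin{enumerate}
\item Every wellorderable family of non-null sets has a choice function if and only if every set of reals is measurable.
\item Every relation with non-null sections has a chain if and only if $\DCR$ holds or every set of reals is measurable.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:fibers}
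If there is a nonmeasurable set, then there is $t:\R\to\R$ such that $t^{-1}\{v\}$ is non-null for every real $v$.
\end{lemma}

\begin{proof}
Let $X_0$ be nonmeasurable, and let $H$ be the intersection of a hull of $X_0$ with a hull of $\R\setminus X_0$. Then $\mu(H)>0$. List the eventually zero reals as $q_k$, $k\in\omega$. With addition modulo $2$, put
\[H_k=(H+q_k)\setminus\bigcup_{j<k}(H+q_j),\qquad X=\bigcup_k\bigl(H_k\cap(X_0+q_k)\bigr).\]
The disjoint sets $H_k$ cover almost all of $\R$. So both $X$ and $\R\setminus X$ meet every non-null Borel set in a non-null set.

Identify $\R$ with $\R^\omega$ in the usual measure-preserving way. Define $t(\langle r_n\mid n\in\omega\rangle)=\{n\mid r_n\in X\}$. Fix $v\subseteq\omega$ and a closed set $E\subseteq\R^\omega$ of positive measure. It suffices to find a point of $E$ that $t$ sends to $v$. Take $S$ from Proposition \ref{prop:refl} for $\Y=\{X,\R\setminus X\}$, $K=\R\times\R$, and $a$ a code of $E$.

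Suppose $r_0,\dots,r_{n-1}\in S$ have been chosen so that the section of $E$ above them has positive measure. Let $C$ be the set of $r$ such that the section above $r_0,\dots,r_{n-1},r$ has positive measure. Then $C$ is Borel, has a code in $S$, and is non-null by Fubini's theorem. In a fixed enumeration of $S$, let $r_n$ be the first element of $C\cap X$ if $n\in v$, and of $C\setminus X$ otherwise. Since $E$ is closed, the resulting sequence lies in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
If all sets are measurable, then every non-null set includes a non-null Borel set, and Theorem \ref{main} applies. Also, $\DCR$ trivially gives the chains in (2). For the converses, suppose there is a nonmeasurable set, and take $t$ from Lemma \ref{lem:fibers}.

For $\alpha<\omega_1$, let $Q_\alpha$ be the set of $r$ such that $t(r)$ codes a wellorder of type $\omega+\alpha$. These sets are non-null and pairwise disjoint. By Lemma \ref{lem:L} they have no choice function. This proves (1).

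Let $R$ have nonempty sections, and let $R'(r,r')$ mean $R(t(r),t(r'))$. The sections of $R'$ are non-null, and $t$ sends an $R'$-chain to an $R$-chain. This proves (2).
\end{proof}

The countability clause in the definition of a reducibility cannot be dropped from Theorem \ref{main}. In $L$ there is just one constructibility degree, and $\R$ is a wellordered union of singletons, so part (2) fails. We do not know whether the clause is needed for part (1), nor whether $\CD$ implies $\TD$.

\end{document}
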